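\documentclass[a4paper,11pt]{amsart}

\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{thmInt}{Theorem}
\renewcommand{\thethmInt}{\Alph{thmInt}}
\newtheorem{prop}{Proposition}[section]
\newtheorem{lem}[prop]{Lemma}
\newtheorem{cor}[prop]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[prop]{Definition}
\numberwithin{equation}{section}

\newcommand{\Sph}{\mathbb{S}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\kk}{\Bbbk}
\newcommand{\BP}{\mathrm{BP}}
\newcommand{\D}{\mathrm{D}}
\newcommand{\h}{\mathrm{h}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cW}{\mathcal{W}}
\DeclareMathOperator{\Mod}{Mod}
\DeclareMathOperator{\Fun}{Fun}
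\DeclareMathOperator{\Map}{Map}
\DeclareMathOperator{\map}{map}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\Tot}{Tot}
\DeclareMathOperator{\Tow}{Tow}
\DeclareMathOperator{\fib}{fib}
\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\sk}{sk}

\begin{document}

\title[Enhancements for truncated sphere spectra]{Uniqueness of enhancements for the derived category of a truncated sphere spectrum}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that the derived category of the Postnikov truncation $\tau_{\le n}\Sph$ of the sphere spectrum has a unique enhancement exactly when $n\le2$, and that the number of its enhancements tends to infinity with $n$. Localized at $2$, every truncation has a unique enhancement. Localized at a prime $p\ge5$, the derived category is algebraic for $n$ up to three less than the degree of $\alpha_1\beta_1^{p-4}$, while it has a unique enhancement from the degree of $\alpha_1\beta_1^{p-1}$ on. Both bounds are asymptotic to $2p^3$.
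\end{abstract}

\maketitle

\setcounter{tocdepth}{1}
\tableofcontents

\section*{Introduction}

Passing from a stable $\infty$-category to its triangulated homotopy category discards a great deal of structure, and it is a basic problem to decide when that structure can be recovered. An \emph{enhancement} of a triangulated category $\mathbf T$ is a stable $\infty$-category $\cC$ with an exact equivalence $\h\cC\simeq\mathbf T$. One says that $\mathbf T$ has a \emph{unique enhancement} if any two such $\infty$-categories are equivalent.

Two kinds of positive results are classical by now. In algebra, derived categories of abelian categories have unique enhancements \cite{LO,CS,An,CNS}; the simplest instance is $\D(\ZZ)$. In topology, Schwede's rigidity theorem \cite{S2} says the same about the stable homotopy category, which is the derived category $\D(\Sph)$ of the sphere spectrum. The two examples are the ends of the Postnikov tower of ring spectra
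\[
\Sph\longrightarrow\cdots\longrightarrow\tau_{\le2}\Sph\longrightarrow\tau_{\le1}\Sph\longrightarrow\tau_{\le0}\Sph=\ZZ,
\]
and so one asks whether $\D(\tau_{\le n}\Sph)$ has a unique enhancement for $0<n<\infty$. (For open problems of this type see \cite[Section 8]{An}, and for recent progress on some of them see \cite{CNS2}.) Neither of the known methods decides this. The algebraic one needs generators without negative self-extensions. The topological one uses, at every odd prime $p$, homotopy classes of degree about $2p^3$, and a given truncation retains them for only finitely many $p$.

Our first result is a complete answer.

\begin{thmInt}\label{thm:A}
The category $\D(\tau_{\le n}\Sph)$ has a unique enhancement if and only if $n\le2$. For every $n$ it has at least $2^{c(n)}$ pairwise inequivalent enhancements, where $c(n)$ is the number of odd primes $p$ with $2p-3\le n<4p-5$.
\end{thmInt}

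By Bertrand's postulate $c(n)\ge1$ for $n\ge3$, and $c(n)\to\infty$ by the prime number theorem.

\medskip

To see how this fits with the rigidity of $\D(\Sph)$, one has to work one prime at a time. For $p$ odd we set
\[
q:=2p-2,\qquad d_k:=k(pq-2)+q-1\quad(k\ge0).
\]
Thus $d_k$ is the degree of $\alpha_1\beta_1^k\in\pi_*\Sph_{(p)}$. It turns out that the triangulated category cannot tell topology from algebra far beyond the degree $d_0=2p-3$ of the first $p$-torsion class.

\begin{thmInt}\label{thm:B}
Assume that $p\ge5$ and $n\le d_{p-4}-3$, or that $p=3$ and $n\le6$. Then $\D(\tau_{\le n}\Sph_{(p)})$ is equivalent, as a triangulated category, to the derived category of a dg ring. If moreover $n\ge 2p-3$, it does not have a unique enhancement.
\end{thmInt}

For $p\ge5$ the dg ring is a truncation of the cobar complex of $\BP_*\BP$. The bound is asymptotically optimal, in view of the next statement.

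\begin{thmInt}\label{thm:C}
The category $\D(\tau_{\le n}\Sph_{(p)})$ has a unique enhancement if $p=2$, and also if $p$ is odd and either $n<2p-3$ or $n\ge d_{p-1}=2p(p-1)^2-1$.
\end{thmInt}

For example, at $p=5$ uniqueness holds for $n\le6$, fails for $7\le n\le42$, and holds again for $n\ge159$. We do not decide the $p$-local question between the ranges of Theorems \ref{thm:B} and \ref{thm:C}, an interval of length $O(p^2)$. Theorem \ref{thm:A} does not depend on it.

\subsection*{The strategy of the proof}

A triangulated structure only involves diagrams of dimension at most three. Accordingly, all our exact equivalences come from maps defined on the $3$-skeleton of an $\infty$-category (Proposition \ref{prop:crit}).

If $2p-3\le n<4p-5$, then $\tau_{\le n}\Sph$ is a square-zero extension of its prime-to-$p$ part. The extension is governed by a natural transformation of degree $2p-1\ge5$ on complexes of abelian groups. Since $\ZZ$ has global dimension one, such a transformation vanishes on all diagrams of dimension three. The extension can therefore be replaced by the split one, and this gives the enhancements in Theorem \ref{thm:A}.

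Theorem \ref{thm:B} takes two steps. We first recover the unbounded derived category of $\tau_{\le n}A$, for any connective ring spectrum $A$, from the $A$-modules whose homotopy lies in a window of $n+3$ consecutive degrees. The windows are glued along a line, which costs only one dimension of coherence. We then prove that each window is algebraic to the required order. The reason is that a window only sees the generators $p,v_1,v_2$ of $\BP_*$, and only classes of small Adams--Novikov filtration.

\subsection*{Related work}

Exotic equivalences were constructed by Franke \cite{Fr}, whose method was brought to a general form by Patchkoria and Pstr\k{a}gowski \cite{PP}. Examples over a field are due to Rizzardo and Van den Bergh \cite{RVdB} and to Rizzardo, Symons and Van den Bergh \cite{RSV}. The latter include nontrivial extensions by highly shifted bimodules, and are the closest precedent for Section \ref{sect:sqzero}. These results rest on finite homological dimension, whereas the ring $\pi_*\tau_{\le n}\Sph_{(p)}$ has infinite global dimension as soon as it differs from $\ZZ_{(p)}$.

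The description of modules over a square-zero extension by nullhomotopies is taken from \cite{PV,Ba1}. The comparison of two enhancements through stupid truncations and vanishing of morphisms goes back to \cite{LO} and \cite[Section 3]{CS}. Our version in Section \ref{sect:towers} is based on Beilinson's $t$-structure on filtered objects \cite{Be} and on weight filtrations \cite{Bo}. The filtered ring in Section \ref{sect:alg} is a regraded form of the one in \cite{GIKR}. The $t$-structure used there is adapted from \cite{GWX,Ps}, and the principle that sparseness trivializes this deformation to high order appears in \cite{PP,Ba2}. Finally, Theorem \ref{thm:C} is obtained by carrying out Schwede's arguments \cite{S1,S2,S3} in a bounded range of degrees; the ideas of Section \ref{sect:unique} are his.

\subsection*{Plan of the paper}

Section \ref{sect:crit} contains the criterion for exact equivalences. The non-uniqueness part of Theorem \ref{thm:A} is proved in Section \ref{sect:sqzero}. Sections \ref{sect:towers} and \ref{sect:alg} give the two steps of Theorem \ref{thm:B}. In Section \ref{sect:unique} we prove Theorem \ref{thm:C} and finish the proof of Theorem \ref{thm:A}.

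\subsection*{Notation}

We model $\infty$-categories by quasi-categories, follow \cite{HA}, and enlarge the universe when needed. Ring spectra are $E_1$-rings unless otherwise stated, and ordinary rings are identified with their Eilenberg--Mac Lane spectra. We write $\Mod(A)$ for the $\infty$-category of left $A$-modules and $\D(A)$ for its homotopy category. Mapping spaces, mapping spectra and groups of homotopy classes are denoted by $\Map$, $\map$ and $[-,-]$. A spectrum is \emph{$k$-connective} if $\pi_i=0$ for $i<k$, and \emph{$k$-truncated} if $\pi_i=0$ for $i>k$.

An element of $\pi_k\Sph$ acts on every stable $\infty$-category as a natural transformation $\Sigma^k\to\id$, compatibly with equivalences. If $A$ is an algebra over an $E_\infty$-ring in which the element vanishes, then it acts by zero on all $A$-modules. This is how we will tell enhancements apart.

\section{Exact equivalences: a general criterion}\label{sect:crit}

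In this section we explain how to obtain an exact equivalence from data of dimension three. Call a functor of $\infty$-categories \emph{$2$-connected} if it is essentially surjective and the maps it induces on mapping spaces have simply connected (in particular nonempty) homotopy fibres. Such a functor induces an equivalence of homotopy categories.

\begin{lem}\label{lem:diag}
Let $K$ be a simplicial set of dimension at most $3$.
\begin{itemize}
\item[(i)] Let $X,Y\colon K\to\cC$ be diagrams in a stable $\infty$-category. If $\map(X_u,Y_v)$ is $c$-connective for all vertices $u,v$, then $\map(X,Y)$ is $(c-3)$-connective.
\item[(ii)] If $\rho\colon\cB\to\cU$ is $2$-connected, every diagram $K\to\cU$ lifts to $\cB$ up to natural equivalence.
\end{itemize}
\end{lem}

\begin{proof}
Both follow by induction over the skeleta of $K$. For (i), the fibre of the restriction of mapping spectra from $\Delta^i$ to $\partial\Delta^i$ is $\Sigma^{-i}\map(X_0,Y_i)$. For (ii), replace $\rho$ by a categorical fibration. Vertices and edges lift, and for $i=2,3$ the obstruction to extending a lift from $\partial\Delta^i$ to $\Delta^i$ lies in $\pi_{i-2}$ of a homotopy fibre of a map of mapping spaces.
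\end{proof}

Let $\cB$ be a pointed $\infty$-category, $\cC$ a stable one and $U\colon\cB\to\cC$ a functor preserving zero objects. By a \emph{sequence} $X\to Y\to Z$ we mean a square $\Delta^1\times\Delta^1\to\cB$ whose fourth vertex is a zero object. It is \emph{$U$-exact} if $U$ takes it to a fibre sequence. A \emph{weak equivalence} is a morphism inverted by $U$.

\begin{definition}
The functor $U$ is a \emph{presentation} of $\cC$ if the following hold.
\begin{itemize}
\item[(P1)] The functor $\h U$ exhibits $\h\cC$ as the localization of $\h\cB$ at the weak equivalences, and every morphism of $\h\cC$ is isomorphic to one of the form $Uf$.
\item[(P2)] There is a $U$-exact sequence $e_Y=(\Omega Y\to PY\to Y)$, functorial in $Y\in\cB$, with $UPY\simeq0$.
\item[(P3)] For every $f\colon X\to Y$ there are a $U$-exact sequence $e_f=(\Omega Y\to E\to X)$ and a morphism $e_f\to e_Y$ given by $\id$ and $f$ on the outer terms.
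\end{itemize}
\end{definition}

The identity of a stable $\infty$-category is a presentation, with $PY=0$.

\begin{prop}\label{prop:crit}
Let $U_1\colon\cB_1\to\cC_1$ and $U_2\colon\cB_2\to\cC_2$ be presentations, and let $F\colon\sk_3\cB_1\to\cB_2$ be a map of simplicial sets. Assume that $\h F\colon\h\cB_1\to\h\cB_2$ is an equivalence which preserves and reflects weak equivalences, and that $F$ takes $U_1$-exact sequences to $U_2$-exact sequences. Then there is an exact equivalence $\Phi\colon\h\cC_1\to\h\cC_2$ with $\Phi\circ\h U_1\cong\h U_2\circ\h F$.
\end{prop}

\begin{proof}
Write $U=U_1$ and $G=U_2F$. By (P1) there is an equivalence $\Phi$ with $\Phi\circ\h U\cong\h G$, and we suppress this isomorphism from the notation. A $U$-exact sequence $e=(X\to Y\to Z)$ has connecting morphisms $\partial^U_e\colon UZ\to\Sigma UX$ and $\partial^G_e\colon GZ\to\Sigma GX$. Both are natural for morphisms of sequences, because such a morphism is a cube and so lies in $\sk_3\cB_1$.

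For $e=e_Y$ both connecting morphisms are invertible, and we get natural isomorphisms
\[
\partial^G_{e_Y}\circ\Phi(\partial^U_{e_Y})^{-1}\colon\Phi\Sigma(U\Omega Y)\longrightarrow\Sigma\Phi(U\Omega Y).
\]
The functor $\h(U\Omega)\cong\Sigma^{-1}\h U$ is a localization, so they descend to a natural isomorphism $\xi\colon\Phi\Sigma\to\Sigma\Phi$.

A distinguished triangle is determined up to isomorphism by its third morphism. Since $\partial^U_{e_f}=\partial^U_{e_Y}\circ Uf$, it follows from (P1) that every distinguished triangle of $\h\cC_1$ is isomorphic to the one defined by some $Ue_f$. Finally,
\[
\xi\circ\Phi(\partial^U_{e_f})=\partial^G_{e_Y}\circ Gf=\partial^G_{e_f}.
\]
Hence $(\Phi,\xi)$ takes this triangle to the distinguished triangle defined by $Ge_f$.
\end{proof}

\section{The case of square-zero extensions}\label{sect:sqzero}

Here we construct the enhancements promised in Theorem \ref{thm:A}. Throughout the section, $\kk$ is $\ZZ$ or $\ZZ_{(p)}$.

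\subsection{The abstract result}

The natural transformation in the following lemma is not assumed to be $\kk$-linear in the enriched sense.

\begin{lem}\label{lem:null}
Let $T$ be a $5$-connective $\kk$-module and $\theta\colon\id\to T\otimes_\kk-$ a natural transformation of endofunctors of $\Mod(\kk)$. For every diagram $M\colon K\to\Mod(\kk)$ with $\dim K\le3$, the morphism $\theta_M$ is null in $\Fun(K,\Mod(\kk))$.
\end{lem}

\begin{proof}
For a module $L$ let $WL=(\tau_{\ge j}L)_{j\in\ZZ}$ be its Whitehead filtration. Applying $\theta$ at each level gives a morphism $WM\to T\otimes_\kk WM$ of $K$-diagrams of filtered modules, whose colimit over the filtration is $\theta_M$. It suffices to show that this morphism is null.

As $\kk$ is hereditary, $L\simeq\bigoplus_j\Sigma^j\pi_jL$. So $WL$ is the sum of the filtered modules freely generated by $\Sigma^j\pi_jL$ at level $j$, and for all $L'$ we have
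\[
\map(WL,T\otimes_\kk WL')\simeq\prod_j\map(\Sigma^j\pi_jL,\,T\otimes_\kk\tau_{\ge j}L').
\]
This spectrum is $4$-connective, since $\pi_jL$ has a free resolution of length one. By Lemma \ref{lem:diag} (i), $\pi_0\map(WM,T\otimes_\kk WM)=0$.
\end{proof}

Let $V$ be a connective $\kk$-module, and let $B=\kk\oplus V$ be the trivial square-zero extension, with zero section $\delta_0\colon\kk\to B$. Fix a map of $E_\infty$-rings $A\to\kk$. For a section $\delta\colon\kk\to B$ of the projection, as a map of $E_\infty$-rings over $\Sph$, let $R_\delta$ be the pullback of
\[
A\longrightarrow\kk\xrightarrow{\ \delta\ }B\xleftarrow{\ \delta_0\ }\kk.
\]
In particular $R_{\delta_0}$ is the trivial square-zero extension $A\oplus\Sigma^{-1}V$.

\begin{prop}\label{prop:sqzero}
If $V$ is $4$-connective, there is an exact equivalence $\D(R_\delta)\simeq\D(R_{\delta_0})$ for every $\delta$.
\end{prop}

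\begin{proof}
Let $\cP_\delta=\Mod(A)\times_{\Mod(B)}\Mod(\kk)$, the pullback being formed along extension of scalars. The functor $\Mod(R_\delta)\to\cP_\delta$ preserves colimits. It is fully faithful, because the unit of the adjunction is obtained by tensoring a module with the pullback square defining $R_\delta$. So $\D(R_\delta)$ is the localizing subcategory of $\h\cP_\delta$ generated by the image of $R_\delta$.

We recall another description of $\cP_\delta$ (compare \cite{PV,Ba1}). Write $\bar N=\kk\otimes_AN$. An object consists of $N\in\Mod(A)$, $M\in\Mod(\kk)$ and an equivalence $B\otimes_\delta\bar N\simeq B\otimes_{\delta_0}M$. Extension of scalars along $B\to\kk$ identifies $M$ with $\bar N$, and this functor is conservative because $B$ is an extension of two $\kk$-modules. Hence the data amount to $N$ and a $B$-linear map $B\otimes_\delta\bar N\to B\otimes_{\delta_0}\bar N$ lifting the identity of $\bar N$. By adjunction, such a map is a section of the first arrow in the natural fibre sequence
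\[
\delta^*(B\otimes_{\delta_0}\bar N)\longrightarrow\bar N\xrightarrow{\ \theta^\delta_{\bar N}\ }\Sigma V\otimes_\kk\bar N,
\]
that is, a nullhomotopy of $\theta^\delta_{\bar N}$. Here $\theta^\delta$ is defined on all of $\Mod(\kk)$, and $\theta^{\delta_0}\simeq0$.

Let $\mathcal N\subseteq\Fun(\Delta^2,\Mod(\kk))$ consist of the diagrams whose middle vertex is zero. Restriction to the long edge is a categorical fibration $\mathcal N\to\Fun(\Delta^1,\Mod(\kk))$, and we have identified $\cP_\delta$ with its pullback along $N\mapsto\theta^\delta_{\bar N}$. The projection $\cP_\delta\to\Mod(A)$ is exact and conservative.

Put $K=\sk_3\Mod(A)$. By Lemma \ref{lem:null}, the maps $K\to\Fun(\Delta^1,\Mod(\kk))$ defined by $\delta$ and $\delta_0$ are naturally equivalent. Therefore the restrictions of $\cP_\delta$ and $\cP_{\delta_0}$ to $K$ are fibrewise equivalent over $K$. They contain the respective $3$-skeleta, so we get a map $F\colon\sk_3\cP_\delta\to\cP_{\delta_0}$ over $\Mod(A)$ such that $\h F$ is an equivalence. Fibre sequences are detected in $\Mod(A)$, hence $F$ preserves them. Proposition \ref{prop:crit} gives an exact equivalence $\h\cP_\delta\simeq\h\cP_{\delta_0}$ over $\D(A)$.

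All objects of $\cP_{\delta_0}$ lying over $A$ are equivalent, since the space $\Omega^\infty V$ of nullhomotopies of the zero map $\kk\to\Sigma V$ is connected. So our equivalence takes $R_\delta$ to $R_{\delta_0}$, and it matches the localizing subcategories they generate.
\end{proof}

\subsection{The examples}

For $p$ odd, the only $p$-torsion of $\pi_*\Sph$ in degrees less than $4p-5$ is the group $\FF_p$ generated by $\alpha_1=\alpha_1(p)$ in degree $2p-3$ (see \cite[Chapter 1]{Ra}).

\begin{cor}\label{cor:many}
The category $\D(\tau_{\le n}\Sph)$ has at least $2^{c(n)}$ pairwise inequivalent enhancements.
\end{cor}

\begin{proof}
Let $R=\tau_{\le n}\Sph$, let $J$ be the set of odd primes with $2p-3\le n<4p-5$, and let $m$ be their product. Set
\[
A=R[1/m]\times_{\ZZ[1/m]}\ZZ,\qquad S_p=R_{(p)}\times_{\ZZ_{(p)}}\ZZ\quad(p\in J).
\]
On homotopy groups one sees that $R$ is the fibre product over $\ZZ$ of $A$ and all the $S_p$. The $E_\infty$-ring $S_p$ has homotopy groups $\ZZ$ and $\FF_p$, in degrees $0$ and $2p-3$. Each stage of the Postnikov tower of a connective $E_\infty$-ring is a square-zero extension \cite[Corollary 7.4.1.28]{HA}, so $S_p$ is classified by a section $\delta_p\colon\ZZ\to\ZZ\oplus\Sigma^{2p-2}\FF_p$. Thus $R=R_\delta$, where $\delta=(\delta_p)_{p\in J}$ and $V=\bigoplus_{p\in J}\Sigma^{2p-2}\FF_p$ is $4$-connective.

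For $I\subseteq J$, let $R_I$ be the ring obtained by replacing $\delta_p$ with the zero section for all $p\in I$. By Proposition \ref{prop:sqzero}, $\Mod(R_I)$ is an enhancement of $\D(R)$. If $p\in J\setminus I$, then $R_I$ maps to $S_p$, so $\alpha_1(p)\ne0$ in $\pi_*R_I$. If $p\in I$, then $R_I$ is a trivial square-zero extension of an $E_\infty$-ring without $p$-torsion, so $\alpha_1(p)=0$ in $\pi_*R_I$. Hence $I$ is the set of $p\in J$ such that $\alpha_1(p)$ acts by zero on all objects of $\Mod(R_I)$.
\end{proof}

Taking $A=\kk=\ZZ_{(p)}$ in Proposition \ref{prop:sqzero}, we get in the same way:

\begin{cor}\label{cor:small}
If $p$ is odd and $2p-3\le n<4p-5$, then $\D(\tau_{\le n}\Sph_{(p)})$ is equivalent, as a triangulated category, to the derived category of the dg ring $\ZZ_{(p)}\oplus\Sigma^{2p-3}\FF_p$.
\end{cor}

\section{Truncated ring spectra and towers}\label{sect:towers}

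Let $A$ be a connective ring spectrum and $n\ge0$. The aim of this section is to present $\Mod(\tau_{\le n}A)$ in terms of $A$-modules with homotopy in bounded windows.

\subsection{The presentation}

A \emph{tower} is a diagram $X=(\cdots\to X_a\to X_{a+1}\to\cdots)$ indexed by $\ZZ$. We write $\gr_aX=\fib(X_a\to X_{a+1})$ and $|X|=\lim_{a\to-\infty}X_a$. Let $\cB_n(A)$ be the $\infty$-category of towers of $A$-modules such that $X_a$ is $a$-connective and $\gr_aX$ is $(a+n)$-truncated for all $a$. It is closed under extensions. For $n=0$ its objects are the towers of stupid truncations of chain complexes. If $X\in\cB_n(A)$, then
\begin{equation}\label{eq:stab}
\pi_i|X|\cong\pi_iX_a\qquad\text{for }a\le i-n-1.
\end{equation}

\begin{lem}\label{lem:restr}
Restriction of scalars is an equivalence $\cB_n(\tau_{\le n}A)\to\cB_n(A)$.
\end{lem}

\begin{proof}
We first show that $\map(X,Y)$ is $n$-truncated for $X,Y\in\cB_n(\Sph)$. Define towers $X^c$ and $Y^b$ by
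\[
X^c_a=\fib(X_a\to X_{\max(a,c)}),\qquad Y^b_a=Y_{\max(a,b)}.
\]
Then $X$ is the colimit of the $X^c$ for $c\to\infty$, and $Y$ is the limit of the $Y^b$ for $b\to-\infty$. We have $\map(X^c,Y^c)=0$, because $Y^c$ is right Kan extended from the indices $a\ge c$, where $X^c$ vanishes. The fibre of $\map(X^c,Y^b)\to\map(X^c,Y^{b+1})$ is $\map(X^c_b,\gr_bY)$, which is $n$-truncated as $X^c_b$ is $b$-connective. The claim follows by taking limits.

Now $\cB_n(A)$ is the $\infty$-category of contravariant additive functors from finitely generated free $A$-modules to $\cB_n(\Sph)$. Since the target has $n$-truncated mapping spaces, nothing changes if we $n$-truncate the mapping spaces of the source. This replaces $A$ by $\tau_{\le n}A$.
\end{proof}

\begin{prop}\label{prop:pres}
For $R=\tau_{\le n}A$, the functor $|-|\colon\cB_n(A)\simeq\cB_n(R)\to\Mod(R)$ is a presentation.
\end{prop}

\begin{proof}
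For $Y\in\cB_n(R)$ let $Y^+_a=Y_{a+1}$, and put $\Omega Y=\Sigma^{-1}Y^+$ and $PY=\fib(Y\to Y^+)$. Then $\Omega Y\in\cB_n(R)$ and $|PY|=0$. As $\cB_n(R)$ is closed under extensions, it contains $PY$ and the pullback of $PY\to Y$ along any morphism of $\cB_n(R)$. This proves (P2) and (P3).

Let $M$ be an $R$-module. Kill all homotopy classes of $M$ of degree less than $a$ by attaching cells, and repeat countably many times. We get a map $M\to X_a$ with $X_a$ $a$-connective, whose fibre $M_{<a}$ is the colimit of a sequence starting at $0$ with cofibres sums of modules $\Sigma^iR$, $i<a$. So $M_{<a}$ is $(a+n-1)$-truncated, and $\map(M_{<a},L)$ is $(k+1)$-connective whenever $L$ is $(a+k)$-connective. In particular $M\to X_{a+1}$ factors through $X_a$. We obtain a tower $X=X(M)$ under the constant tower $M$, with $|X|\simeq M$. It lies in $\cB_n(R)$, as $\gr_aX$ is the cofibre of $M_{<a}\to M_{<a+1}$.

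For $Y\in\cB_n(R)$ there is a fibre sequence
\[
\map(X(M),Y)\longrightarrow\map(M,|Y|)\longrightarrow\map(M_{<\bullet},Y).
\]
Its last term is the fibre of a map $\prod_a\map(M_{<a},Y_a)\to\prod_a\map(M_{<a},Y_{a+1})$, hence $1$-connective. With $Y^+$ in place of $Y$ it is $2$-connective. Thus $[X(M),Y]\to[M,|Y|]$ is surjective, and an element of its kernel vanishes in $[X(M),Y^+]$, so that it factors through $PY$.

Two morphisms $X\to Y$ whose difference factors through $PY$ become equal once the weak equivalences are inverted. Indeed, they are the composites of one morphism $X\oplus PY\to Y$ with two sections of the weak equivalence $X\oplus PY\to X$. Therefore $M\mapsto X(M)$ is a well defined functor from $\D(R)$ to the localization of $\h\cB_n(R)$. It is inverse to $|-|$, because lifts $X(|Y|)\to Y$ of the identity are weak equivalences and are natural in the localization. This proves (P1).
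\end{proof}

\subsection{The reduction to windows}\label{subsect:windows}

A \emph{system} $\cW$ is a family of $\infty$-categories $\cW_a$, $a\in\ZZ$, with functors $t\colon\cW_{a+1}\to\cW_a$. Let $\Tow(\cW)$ be the $\infty$-category of families $Y_a\in\cW_a$ with morphisms $Y_a\to tY_{a+1}$. The space $\Map(X,Y)$ is the homotopy equalizer of
\begin{equation}\label{eq:eq}
\prod_a\Map(X_a,Y_a)\rightrightarrows\prod_a\Map(X_a,tY_{a+1}).
\end{equation}

For $N\ge n+2$ let $\cW^N_a(A)$ consist of the $A$-modules with homotopy in degrees $[a,a+N]$, and let $t=\tau_{\le a+N}$. Call $Y\in\Tow(\cW^N(A))$ \emph{admissible} if, for every $a$, the map $\pi_iY_a\to\pi_iY_{a+1}$ is injective for $i=a+n+1$ and bijective for $a+n+2\le i\le a+N$.

\begin{lem}\label{lem:windows}
The functor $X\mapsto(\tau_{\le a+N}X_a)_a$ identifies $\cB_n(A)$ with the full subcategory of admissible objects of $\Tow(\cW^N(A))$.
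\end{lem}

\begin{proof}
Postnikov towers converge in $\Mod(A)$, so $\cB_n(A)$ is the limit over $N$ of these subcategories. It is enough to see that truncation from $N+1$ to $N$ is an equivalence. For $Y$ admissible in $\Tow(\cW^N(A))$ set
\[
Y'_a=Y_a\times_{\tau_{\le a+N}Y_{a+1}}Y_{a+1}.
\]
Then $\tau_{\le a+N}Y'_a\simeq Y_a$. The projection $Y'_a\to Y_{a+1}\simeq\tau_{\le a+N+1}Y'_{a+1}$ is bijective on $\pi_{a+N+1}$, and makes $Y'$ an admissible object of $\Tow(\cW^{N+1}(A))$. Conversely, if $Y$ is the truncation of an admissible $Z$, the natural map $Z\to Y'$ is bijective on all homotopy groups.
\end{proof}

\section{The algebraic model}\label{sect:alg}

This section is devoted to Theorem \ref{thm:B}. Until its last paragraph we assume $p\ge5$ and $n\le d_{p-4}-3$, and we set $N=n+2$. All spectra are $p$-local.

\subsection{Two filtered rings}

A filtered spectrum $X$ is a sequence of maps $\tau\colon X^{w+1}\to X^w$; we call $w$ the \emph{weight}. Its colimit is denoted by $X^{-\infty}$ and its associated graded by $\gr X$. Connectivity and truncations are taken weight by weight. We use the Day convolution, for which modules over the reduction of the unit modulo $\tau$ are graded spectra \cite[Section 3]{Rot}. Put $(X/\tau^k)^w=X^w/X^{w+k}$ and
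\[
\pi_i^sX:=\pi_i(X^{i+s}).
\]
There are exact sequences
\begin{equation}\label{eq:les}
\pi_{i+1}^{s-1}(X/\tau^k)\to\pi_i^{s+k}X\to\pi_i^sX\to\pi_i^s(X/\tau^k)\to\pi_{i-1}^{s+k+1}X.
\end{equation}

Recall that $\BP$ is an $E_4$-ring \cite{BM}, with $\BP_*=\ZZ_{(p)}[v_1,v_2,\ldots]$ and $|v_i|=2p^i-2$. Consider the filtered rings
\[
\Lambda_1^w=\Tot\big(\tau_{\ge w}\BP^{\otimes(\bullet+1)}\big),\qquad
\Lambda_2^w=\bigoplus_{v\ge w}G^v,\quad\text{where }G=\gr\Lambda_1.
\]
Here $G=\Tot\Gamma^\bullet$, where $\Gamma^s$ is the graded ring $\pi_*\BP^{\otimes(s+1)}$, with $\pi_w$ placed in weight $w$ and degree $w$. Thus $G$ is a graded $\ZZ_{(p)}$-algebra, namely the cobar complex, and
\[
\pi_i(G^{i+s})=\Ext^{s,i+s}_{\BP_*\BP}(\BP_*,\BP_*).
\]
Set $A_\varepsilon=\Lambda_\varepsilon^{-\infty}$ for $\varepsilon=1,2$. Then $A_1=\Sph_{(p)}$, while $A_2=\bigoplus_vG^v$ is a $\ZZ_{(p)}$-algebra, that is, a dg ring \cite{Sh}.

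The Ext group above vanishes for $i\le0$, except for $\ZZ_{(p)}$ when $i=s=0$. It also vanishes if $s\ge2k+1$ and $i<d_k$. This is the standard vanishing line (see \cite[Chapters 4 and 5]{Ra}), and we recall the reason. The algebraic Novikov and May spectral sequences bound these groups by monomials in an exterior class with $(i,s)=(q-1,1)$, classes with $s\in\{1,2\}$ and $i\ge pq-2$, and classes with $s=0$ and $i\ge0$. A monomial with $s\ge2k+1$ has at least $k+1$ factors with $s>0$.

By the spectral sequence of the totalization, both $\Lambda=\Lambda_1$ and $\Lambda=\Lambda_2$ are therefore connective, have $\pi_0\Lambda=\ZZ_{(p)}[\tau]$, and satisfy
\begin{equation}\label{eq:van}
\pi_i^s\Lambda=0\qquad\text{for }s\ge2k+1,\ i<d_k\quad(k\ge0).
\end{equation}

\begin{lem}\label{lem:modq}
There is an equivalence of filtered rings $\Lambda_1/\tau^q\simeq\Lambda_2/\tau^q$, compatible with the reduction maps to $\Lambda_1/\tau\simeq\Lambda_2/\tau$.
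\end{lem}

\begin{proof}
Left Kan extension along $q\colon\ZZ\to\ZZ$ is a symmetric monoidal functor $\iota$ with $(\iota X)^w=X^{\lceil w/q\rceil}$, so that $\iota(X/\tau)=(\iota X)/\tau^q$. Since $\Gamma^\bullet$ is concentrated in weights divisible by $q$, we have $\Lambda_\varepsilon=\iota\Lambda'_\varepsilon$ with $(\Lambda'_\varepsilon)^w=\Lambda_\varepsilon^{qw}$. This defines the ring $\Lambda_\varepsilon/\tau^q=\iota(\Lambda'_\varepsilon/\tau)$ and, by adjunction, its map to $\Lambda_\varepsilon/\tau$. As $\Lambda'_2$ is the split filtered ring on $\gr\Lambda'_1$, we have $\Lambda'_1/\tau\simeq\Lambda'_2/\tau$. Now apply $\iota$.
\end{proof}

We denote this common reduction by $\bar\Lambda$.

\subsection{Good modules}

Let $\Lambda$ be $\Lambda_1$ or $\Lambda_2$, and $A=\Lambda^{-\infty}$. Let $\Lambda^{i,j}$ be the free module on a generator of degree $i$ and weight $i-j$. Then $\Sigma\Lambda^{i,j}=\Lambda^{i+1,j+1}$ and
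\begin{equation}\label{eq:cell}
\pi_k\map(\Lambda^{i,j},X)=\pi_{i+k}^{-j-k}X.
\end{equation}
If $X$ is built by colimits and extensions from cells $\Lambda^{i,j}$ with $i\ge a$ and $j\ge0$, then $X$ is $a$-connective and
\begin{equation}\label{eq:vanX}
\pi_i^sX=0\qquad\text{for }s\ge2k+1,\ i<a+d_k\quad(k\ge0).
\end{equation}
Indeed, this holds for the cells by \eqref{eq:van}, and in each weight it is a connectivity condition. Since $q-5=2(p-4)+1$ and $N<d_{p-4}$, we get in particular
\begin{equation}\label{eq:vanN}
\pi_i^sX=0\qquad\text{for }s\ge q-5,\ i\le a+N.
\end{equation}

\begin{definition}
A $\Lambda$-module $X$ is \emph{$a$-good} if:
\begin{itemize}
\item[(G1)] there is a finite filtration $0=X_{(a-1)}\to X_{(a)}\to\cdots\to X_{(b)}=X$ such that $X_{(i)}/X_{(i-1)}$ is a sum of cells $\Lambda^{i,j}$ with $0\le j\le3$;
\item[(G2)] $\pi_i^s(X/\tau)=0$ for $s<0$ and $i\le a+N+1$.
\end{itemize}
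We denote by $\cG_a\subseteq\Mod(\Lambda)$ the full subcategory of the modules $\tau_{\le a+N}X$ with $X$ $a$-good.
\end{definition}

One may always assume $b\le a+N+2$, as discarding higher cells affects neither (G2) nor $\tau_{\le a+N}X$. An $(a+1)$-good module is $a$-good, so the $\cG_a$ form a system with $t=\tau_{\le a+N}$.

\begin{lem}\label{lem:ff}
For $T\in\cG_a$, the map $\pi_i^sT\to\pi_iT^{-\infty}$ is bijective if $s\le0$. The functor $\cG_a\to\cW^N_a(A)$, $T\mapsto T^{-\infty}$, is fully faithful.
\end{lem}

\begin{proof}
By (G2) and \eqref{eq:les}, $\tau\colon\pi_i^{s+1}T\to\pi_i^sT$ is injective for $s\le0$ and surjective for $s<0$. So $\pi_i^sT\to\pi_iT^{-\infty}$ is bijective for $s\le0$ and injective for $s=1$. Hence the fibre $F$ of the map from $T$ to the constant filtered module $T^{-\infty}$ has $\pi_*^sF=0$ for $s\le1$.

Let $T'=\tau_{\le a+N}X'$ with $X'$ $a$-good. By (G1) and \eqref{eq:cell}, $\pi_k\map(X',F)=0$ for $k\ge-1$. Therefore
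\[
\Map(T',T)\simeq\Map(X',T)\simeq\Map_A(X'^{-\infty},T^{-\infty})\simeq\Map_A(T'^{-\infty},T^{-\infty}).\qedhere
\]
\end{proof}

The next lemma is where the bound $j\le3$ comes from.

\begin{lem}\label{lem:es}
The functor $\cG_a\to\cW^N_a(A)$ is essentially surjective.
\end{lem}

\begin{proof}
Let $Y\in\cW^N_a(A)$, viewed as a constant filtered module. Let $Z\to Y$ be its connective cover for the $t$-structure on $\Mod(\Lambda)$ generated by the cells $\Lambda^{i,j}$ with $i\ge a$ and $j\ge0$ \cite[Proposition 1.4.4.11]{HA}. The cofibre $Q$ is $a$-connective and satisfies $\pi_i^sQ=0$ for $i\ge a$ and $s\le0$. So $\pi_*^sQ=0$ for $s\le0$, whence $Q^{-\infty}=0$ and $Z^{-\infty}\simeq Y$. Moreover $Z/\tau\simeq\Sigma^{-1}Q/\tau$, and \eqref{eq:les} gives
\begin{equation}\label{eq:heart}
\pi_*^s(Z/\tau)=0\qquad\text{for }s<0.
\end{equation}
We will find a good module as a skeleton of $Z$.

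\emph{Step 1.} For a graded spectrum $L$ write $H_j(L)^w=\pi_{w+j}(L^w)$. Let $E=\gr Z$. By \eqref{eq:heart}, $H_j(E)=0$ for $j>0$. As $E$ is $a$-connective, it vanishes in weights less than $a$, and so does $M=\Gamma^0\otimes_GE$. We claim that $H_j(M)=0$ for $j\ne0$. For $j<0$ this holds because $Z$ is built from cells with $j\ge0$.

For $j>0$ we use the equivalence $E\simeq\Tot(\Gamma^\bullet\otimes_GE)$. It holds for every $G$-module in weights $\ge a$. Indeed, it is true for free modules; in weight $w$ their Tot tower is constant beyond the stage $(w-a)/q$; and each stage commutes with colimits. Suppose that $H_j(M)^w\ne0$ for some $j>0$, and choose $w$ minimal. Each cosimplicial structure map $\Gamma^0\to\Gamma^s$ is free, with $1$ as the only basis element of weight zero. So, for all $j>0$, the cosimplicial group $H_j(\Gamma^\bullet\otimes_GE)^w$ is constant with value $H_j(M)^w$. Totalization preserves truncated spectra, hence $H_j(E)^w\cong H_j(M)^w$ for all $j>0$. This is a contradiction.

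\emph{Step 2.} Thus $M$ is an ordinary graded $\BP_*$-module in weights $\ge a$. For the augmentation $\Lambda\to\Lambda/\tau\to\ZZ_{(p)}$ we get
\[
H_j(\ZZ_{(p)}\otimes_\Lambda Z)=\Tor_j^{\BP_*}(\ZZ_{(p)},M).
\]
In weights less than $a+|v_3|$ these groups can be computed over $\ZZ_{(p)}[v_1,v_2]$, which has global dimension $3$. There they vanish for $j>3$, and for $j=3$ they are submodules of free $\ZZ_{(p)}$-modules, hence free. As $N+2<|v_3|$, we can represent $\ZZ_{(p)}\otimes_\Lambda Z$ by a weight-graded complex $C$ of free $\ZZ_{(p)}$-modules whose basis elements, of degree $i$ and weight $i-j$, satisfy $i\ge a$, $j\ge0$, and $j\le3$ whenever $i\le a+N+2$.

\emph{Step 3.} We have $\pi_a(\ZZ_{(p)}\otimes_\Lambda Z)=(\pi_aZ)/\tau$. Lifting the classes of the basis of $C_a$, we obtain a map to $Z$ from a sum of cells $\Lambda^{a,j}$. On the cokernel of the induced map on $\pi_a$, multiplication by $\tau$ is surjective. This cokernel vanishes in large weights by \eqref{eq:vanX}, so it is zero. Thus the cofibre $Z'$ is $(a+1)$-connective. It still satisfies \eqref{eq:vanX}, and $\ZZ_{(p)}\otimes_\Lambda Z'$ is represented by $C/C_a$.

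Repeating this up to degree $a+N+2$, we get a map $X\to Z$ with $(a+N+3)$-connective cofibre, where $X$ satisfies (G1). By \eqref{eq:heart} it satisfies (G2), and $(\tau_{\le a+N}X)^{-\infty}\simeq\tau_{\le a+N}Z^{-\infty}\simeq Y$.
\end{proof}

Next we reduce modulo $\tau^q$. Define
\[
r\colon\cG_a\to\Mod(\bar\Lambda),\qquad rT=\tau_{\le a+N}(T/\tau^q).
\]
Since reduction preserves connectivity, $r(\tau_{\le a+N}X)\simeq\tau_{\le a+N}(X/\tau^q)$, and the functors $r$ commute with the truncations $t$.

\begin{lem}\label{lem:red}
\emph{(i)} For $T\in\cG_a$, the map $\pi_i^sT\to\pi_i^s(rT)$ is bijective if $s\ge-5$.

\emph{(ii)} For $T,T'\in\cG_a$, the homotopy fibres of $\Map(T',T)\to\Map(rT',rT)$ are $2$-connected spaces.

\emph{(iii)} The essential image of $r$ is the same for $\Lambda=\Lambda_1$ and for $\Lambda=\Lambda_2$.
\end{lem}

\begin{proof}
Write $T=\tau_{\le a+N}X$ with $X$ $a$-good. By \eqref{eq:les} and \eqref{eq:vanN}, the map in (i) is injective for $s\ge-5$ and surjective for $s\ge-6$. This proves (i), and shows that $F=\fib(T\to rT)$ has $\pi_*^sF=0$ for $s\ge-5$. If $T'=\tau_{\le a+N}X'$ with $X'$ $a$-good, the map in (ii) is $\Map_\Lambda(X',T)\to\Map_\Lambda(X',rT)$. The cells of $X'$ have $j\le3$, so \eqref{eq:cell} gives $\pi_k\map(X',F)=0$ for $k\le2$. This proves (ii).

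For (iii), let $X$ be $a$-good over one of the two rings, with cells of degree at most $a+N+2$. We construct inductively modules $\tilde X_{(i)}$ over the other ring, with the same cells, and equivalences of $\bar\Lambda$-modules $\tilde X_{(i)}/\tau^q\simeq X_{(i)}/\tau^q$. The attaching map of a cell $\Lambda^{i,j}$ of $X$ defines a class in $\pi_{i-1}^{1-j}(\tilde X_{(i-1)}/\tau^q)$. The obstruction to lifting it to $\tilde X_{(i-1)}$ lies in $\pi_{i-2}^{q+2-j}\tilde X_{(i-1)}$, which is zero by \eqref{eq:vanN}. We use such lifts as attaching maps. The resulting module $\tilde X$ satisfies (G1). It satisfies (G2) because $\tilde X/\tau\simeq X/\tau$ by Lemma \ref{lem:modq}.
\end{proof}

\subsection{The proof of Theorem \ref{thm:B}}

Let $\cQ_a\subseteq\Mod(\bar\Lambda)$ be the full subcategory on the common essential image of $r$. Writing $\cG^\varepsilon$ for the system attached to $\Lambda_\varepsilon$, we have morphisms of systems
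\[
\cW^N(A_1)\xleftarrow{\ \sim\ }\cG^1\xrightarrow{\ r\ }\cQ\xleftarrow{\ r\ }\cG^2\xrightarrow{\ \sim\ }\cW^N(A_2).
\]
The outer ones are equivalences by Lemmas \ref{lem:ff} and \ref{lem:es}. The functors $\Tow(\cG^\varepsilon)\to\Tow(\cQ)$ are essentially surjective, since objects and morphisms lift along $r$. They are $2$-connected by \eqref{eq:eq} and Lemma \ref{lem:red} (ii), because a homotopy equalizer of maps between $2$-connected spaces is simply connected.

For $i\in\ZZ$ consider the functor $\Pi_i$ to pointed $1$-types given by $Y\mapsto\tau_{\le1}\Omega^{\infty}\Sigma^{-i}Y$ on $\cW^N_a(A_\varepsilon)$, and by $T\mapsto\tau_{\le1}\Omega^{\infty}\Sigma^{-i}(T^i)$ on $\cG^\varepsilon_a$ and $\cQ_a$. In the second case the homotopy groups are $\pi_i^0T$ and $\pi_{i+1}^{-1}T$. So Lemmas \ref{lem:ff} and \ref{lem:red} (i) show that all four morphisms above commute with $\Pi_i$. In particular admissibility can be tested in $\Tow(\cQ)$, using the groups $\pi_i^0$. If $\cU\subseteq\Tow(\cQ)$ is the resulting full subcategory, Lemma \ref{lem:windows} yields $2$-connected functors
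\[
\cB_n(A_1)\xrightarrow{\ \rho_1\ }\cU\xleftarrow{\ \rho_2\ }\cB_n(A_2).
\]
By \eqref{eq:stab}, and since $N=n+2$, there are natural equivalences
\begin{equation}\label{eq:Pi}
\tau_{\le1}\Omega^\infty\Sigma^{-i}|X|\simeq\Pi_i\big((\rho_\varepsilon X)_{i-n-1}\big).
\end{equation}

By Lemma \ref{lem:diag} (ii) there is $F\colon\sk_3\cB_n(A_1)\to\cB_n(A_2)$ with $\rho_2F\simeq\rho_1$, and $\h F$ is an equivalence. It preserves and reflects weak equivalences by \eqref{eq:Pi}. A sequence of spectra $X\to Y\to Z$ is a fibre sequence if and only if
\[
\pi_0\Omega^\infty\Sigma^{-i}X\longrightarrow\pi_0\fib\big(\Omega^\infty\Sigma^{-i}Y\to\Omega^\infty\Sigma^{-i}Z\big)
\]
is bijective for all $i$, and this map only depends on the $1$-truncation of the square of spaces. So \eqref{eq:Pi} also shows that $F$ preserves $|-|$-exact sequences. Propositions \ref{prop:pres} and \ref{prop:crit} now give an exact equivalence
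\[
\D(\tau_{\le n}\Sph_{(p)})\simeq\D(\tau_{\le n}A_2).
\]

This proves the first assertion of Theorem \ref{thm:B} for $p\ge5$. For $p=3$ it is trivial if $n\le2$, and it is Corollary \ref{cor:small} if $3\le n\le6$. Finally, if $n\ge2p-3$, then $\alpha_1$ acts nontrivially on $\tau_{\le n}\Sph_{(p)}$, but it acts by zero on every module over a dg ring. Hence the two enhancements are not equivalent.\qed

\section{The cases of uniqueness}\label{sect:unique}

We now prove Theorem \ref{thm:C} and the remaining part of Theorem \ref{thm:A}, following Schwede's method.

\subsection{The reduction to Hopf invariant one}

Let $R$ be $\tau_{\le n}\Sph$ or $\tau_{\le n}\Sph_{(p)}$. An enhancement of $\D(R)$ is cocomplete and has a compact generator corresponding to $R$. By Morita theory (\cite{SS}, \cite[1.4.4.1 and 7.1.2.1]{HA}) it is $\Mod(R')$ for a ring spectrum $R'$, and there is an exact equivalence
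\[
\Phi\colon\D(R)\to\D(R')\qquad\text{with }\Phi(R)\cong R'.
\]
In particular $\pi_*R\cong\pi_*R'$, compatibly with products and Toda brackets. Let $u$ be the unit map from $\Sph$, respectively $\Sph_{(p)}$, to $R'$. It is bijective on $\pi_0$. If it is bijective on $\pi_k$ for all $k\le n$, then $R\simeq R'$ as ring spectra and the enhancement is the standard one. For $1\le k\le n$ the source and the target of $\pi_ku$ are finite of the same order, so either injectivity or surjectivity suffices.

\begin{lem}\label{lem:induct}
Let $R=\tau_{\le n}\Sph_{(p)}$ and $1\le k\le n$. Assume that $k\notin\{1,3,7\}$ if $p=2$, and that $k\ne2p-3$ if $p$ is odd. If $\pi_iu$ is bijective for $i<k$, then so is $\pi_ku$.
\end{lem}

\begin{proof}
The group $H_k(\tau_{\ge1}\Sph_{(p)};\ZZ)\cong\pi_{k+1}(\ZZ\otimes\ZZ_{(p)})$ is killed by $p$ \cite{Ca}, so it embeds in mod $p$ homology. Hence an element of $\pi_k\tau_{\ge1}\Sph_{(p)}$ with nonzero Hurewicz image is detected by a Steenrod operation. By the Hopf invariant one theorems \cite{Ad,Li}, there is no such element in degree $k$. So every element of $\pi_k\Sph_{(p)}$ factors through the $(k-1)$-skeleton of $\tau_{\ge1}\Sph_{(p)}$, a finite spectrum with cells in dimensions $1,\dots,k-1$.

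Applying $\Phi(R\otimes-)$, we see that every $x\in\pi_kR'$ factors as $\Sigma^kR'\to K'\to R'$, where $K'$ is a finite $R'$-module with cells in dimensions $1,\dots,k-1$. The cofibre of $u$ is $k$-connective. So $\pi_iL\to\pi_i(R'\otimes L)$ is surjective for $i\le k$ and every $1$-connective $p$-local spectrum $L$. Lifting attaching maps one at a time, we find $K'\simeq R'\otimes K$ for a spectrum $K$ with cells in dimensions $1,\dots,k-1$, and $\Sigma^kR'\to K'$ comes from $\pi_kK$. The map $[K,\Sph_{(p)}]\to[K,R']$ is surjective too, as $\dim K<k$. Thus $x$ is in the image of $\pi_ku$.
\end{proof}

\subsection{The prime 2}

Let $n\ge1$ and let $R$ be $\tau_{\le n}\Sph$ or $\tau_{\le n}\Sph_{(2)}$. Twice the identity of $\Sph/2$ is the composite $\Sph/2\to\Sigma\Sph\xrightarrow{\eta}\Sph\to\Sph/2$. It stays nonzero on $R/2$, since $\eta$ is not divisible by $2$ in $\pi_1(R/2)\cong\FF_2$. Hence $2\cdot\id_{R'/2}\ne0$, and so $u(\eta)\ne0$. Thus $\pi_1u$ is bijective. If $n\ge2$, the square of the nonzero element of $\pi_1R'$ generates $\pi_2R'$, because this is so for $R$. So $\pi_2u$ is bijective as well.

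\begin{proof}[Proof of Theorem \ref{thm:A}]
Uniqueness for $n\le2$ has just been shown. The rest is Corollary \ref{cor:many}, since $c(n)\ge1$ for $n\ge3$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:C} for $p=2$]
By Lemma \ref{lem:induct}, only the degrees $3$ and $7$ remain. We use the $2$-local relations $\eta^3=4\nu$ in $\pi_3=\ZZ/8$ and $\langle\nu,8,\nu\rangle=\{8\sigma\}$ in $\pi_7=\ZZ/16$ (see \cite{To1,S1}). If $n\ge3$, then $4u(\nu)=u(\eta)^3\ne0$, so $u(\nu)$ generates $\pi_3R'$. It is then a unit multiple of $\Phi(\nu)$. If $n\ge7$, it follows that $\langle u(\nu),8,u(\nu)\rangle$ consists of a single nonzero element. This element is $8u(\sigma)$, so $u(\sigma)$ generates $\pi_7R'$.
\end{proof}

\subsection{Odd primes}

Let $p$ be odd and $R=\tau_{\le n}\Sph_{(p)}$; all spectra are $p$-local. If $n<2p-3$ there is nothing to prove, so assume $n\ge d_{p-1}=(p-1)pq-1$. By Lemma \ref{lem:induct} we only have to show that $u(\alpha_1)\ne0$.

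We use Schwede's notion of $p$-order \cite{S3}. Every object of a triangulated category has \emph{$p$-order} at least $0$. An object $Y$ has $p$-order at least $k\ge1$ if every morphism $K\to Y$ has an extension $K/p\to Y$ whose cone has $p$-order at least $k-1$. Exact equivalences preserve this notion, so the next two lemmas complete the proof of Theorem \ref{thm:C}.

\begin{lem}
If $u(\alpha_1)=0$, then $R'/p$ has $p$-order at least $p-1$ in $\D(R')$.
\end{lem}

\begin{proof}
Let $F=(F_0\to F_1\to\cdots)$ be the increasingly filtered $E_2$-ring obtained from the unit by attaching an $E_2$-cell killing $p$ in filtration $1$. Its associated graded is the free $E_2$-ring $\Sigma^\infty_+\Omega^2S^3$ on a class of degree $1$ and weight $1$. By \cite[Part III]{CLM}, the mod $p$ homology of this ring is exterior on classes $x_i$ ($i\ge0$) tensor polynomial on their Bocksteins $\beta x_i$ ($i\ge1$), where $x_i$ has degree $2p^i-1$ and weight $p^i$. Hence $F_0=\Sph_{(p)}$, $F_1\simeq\cdots\simeq F_{p-1}\simeq\Sph/p$, and $F_p$ is the cone of a map $g\colon\Sigma^{2p-3}\Sph/p\to\Sph/p$.

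The group $[\Sigma^{2p-3}\Sph/p,\Sph/p]$ has two generators. One factors through a lift of $\alpha_1$ to $\pi_{2p-2}(\Sph/p)$, and the other through an extension of $\alpha_1$ to $\Sigma^{2p-3}\Sph/p$. As $\pi_{2p-2}R'=0$, both $\pi_{2p-2}(R'/p)$ and $[\Sigma^{2p-3}\Sph/p,R']$ inject into $\pi_{2p-3}R'$. So $u(\alpha_1)=0$ implies $R'\otimes g=0$, and $R'\otimes F_p\simeq(R'\otimes F_{p-1})\oplus Z$ for some $Z$.

For $0\le k\le p-1$, call an $R'$-module $Y$ \emph{$k$-coherent} if there is an $F$-module $Y_\bullet$ in filtered $R'$-modules such that the maps $Y_{p-k}\to\cdots\to Y_p$ are equivalences and $Y_p\simeq Y$. Then $R'/p$ is $(p-1)$-coherent: take the cofibre of the map to $R'\otimes F$ from the free $F$-module on $Z$ in filtration $p$.

Let $Y$ be $k$-coherent with $k\ge1$, and let $f\colon K\to Y\simeq Y_{p-k}$ be a morphism. It induces a map to $Y_\bullet$ from the free $F$-module on $K$ in filtration $p-k$. That module is constant with value $K/p$ in filtrations $p-k+1,\dots,p$. The cofibre shows that an extension $K/p\to Y$ of $f$ has a $(k-1)$-coherent cone. By induction, $k$-coherent modules have $p$-order at least $k$.
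\end{proof}

\begin{lem}
The object $R/p$ does not have $p$-order at least $p-1$ in $\D(R)$.
\end{lem}

\begin{proof}
As in \cite{S2}, we use two facts from Toda's computations (see \cite{To2} and \cite[Section 4.4]{Ra}):
\begin{itemize}
\item[(T1)] there is $a\in\pi_{pq-1}(\Sph/p)$, a lift of $\beta_1$, on whose cone $P^p\colon H^0\to H^{pq}$ is nonzero;
\item[(T2)] $\pi_{jpq-2}\Sph_{(p)}=\pi_{jpq-3}\Sph_{(p)}=0$ for $2\le j\le p$.
\end{itemize}
Suppose that $R/p$ has $p$-order at least $p-1$. We construct spectra $\Sph/p=Y_0\to Y_1\to\cdots\to Y_{p-1}$ such that $Y_i/Y_{i-1}\simeq\Sigma^{ipq}\Sph/p$, the operation $P^p\colon H^{lpq}(Y_i)\to H^{(l+1)pq}(Y_i)$ is bijective for $0\le l<i$, and $R\otimes Y_i$ has $p$-order at least $p-1-i$.

Assume that $Y_i$ is given, with $i\le p-1$, and put $Y_{-1}=0$. By (T2) we have $\pi_{(i+1)pq-2}Y_{i-1}=0$, so $\Sigma^{ipq}a$ lifts to a class $a_i\in\pi_{(i+1)pq-1}Y_i$. If $i\le p-2$, then $R\otimes a_i$ has an extension
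\[
R\otimes\Sigma^{(i+1)pq-1}\Sph/p\longrightarrow R\otimes Y_i
\]
whose cone has $p$-order at least $p-2-i$. For a finite spectrum $K$, the map $[K,Y_i]\to[K,R\otimes Y_i]$ is surjective if $\dim K\le n+1$ and injective if $\dim K\le n$. Since $(i+1)pq\le n+1$, the extension comes from a map of spectra extending $a_i$. Its cone $Y_{i+1}$ has the required properties, by (T1).

Let $C$ be the cone of $a_{p-1}$. Then $(P^p)^p$ is nonzero on $H^0(C)$, while $P^1$ is zero on $H^*(C)$ for degree reasons. When $P^1$ acts by zero, the Adem relations give $P^pP^{lp}=(l+1)P^{(l+1)p}$, whence $(P^p)^p=p!\,P^{p^2}=0$. This is a contradiction.
\end{proof}

\end{document}
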